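\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfds}{\delta^{-}(P,Q)}
\newcommand{\Thr}{\textnormal{\textbf{Threshold}}}

\title{The Discrete Fr\'echet Distance with One-Sided Shortcuts\\ via Recursive Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{discrete Fr\'echet distance with one-sided shortcuts} compares a noisy sequence $P$ of $m$ points, some of which may be skipped, with a sequence $Q$ of $n$ points. Ben Avraham, Filtser, Kaplan, Katz and Sharir proved that, in the plane, it can be computed in $O((m+n)^{6/5+\eps})$ randomized time, and Chan and Huang lowered the exponent to $8/7$. Both proofs combine geometric range searching or distance selection, random sampling, and a branching simulation of the decision procedure.

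We give a short, self-contained proof that needs none of these tools. It rests on the fact that runs of the greedy decision procedure at different distances never cross. The algorithm is a single recursive binary search. It is deterministic, takes $O((m+n)^{1+\eps})$ time and constant working space for any fixed $\eps>0$, and applies to every distance function that can be evaluated in constant time.
\end{abstract}

\section{Introduction}

Picture two frogs, tied together by a leash, that cross a pond on two sequences of stones, $P=(p_0,\ldots,p_{m-1})$ and $Q=(q_0,\ldots,q_{n-1})$. Each starts on its first stone, jumps only forward, and must end on its last stone. If neither may miss a stone, the shortest leash that permits the crossing measures the \emph{discrete Fr\'echet distance} between $P$ and $Q$.

A single misplaced stone can force a long leash, which is a drawback when the points come from noisy measurements. Ben Avraham et al.~\cite{BFKKS} therefore studied a variant in which the $P$-frog may skip stones, the $Q$-frog may not, and the frogs jump one at a time. The shortest sufficient leash is now the \emph{one-sided discrete Fr\'echet distance with shortcuts} (one-sided DFDS), written $\dfds$. Put $N=m+n$. A greedy procedure decides in $O(N)$ time whether a given leash suffices, so the difficulty lies in searching the $mn$ candidate lengths. The main theorem of~\cite{BFKKS} states that, for points in the plane and any $\eps>0$, one can compute $\dfds$ in $O(N^{6/5+\eps})$ time, in expectation and with high probability, using $O(N^{6/5+\eps})$ space.

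\paragraph{Our results.}
We give an elementary proof of this theorem in a stronger form. For every fixed integer $h\ge1$, we compute $\dfds$ deterministically in $O(N^{1+1/h}\log^h N)$ time, with $O(h)$ words of memory besides the input (Theorem~\ref{thm:main}). The case $h=5$ implies the theorem of~\cite{BFKKS}, and larger values of $h$ give $O(N^{1+\eps})$ time.

We view the greedy procedure as a walk on a grid, each step of which goes right or up. After $s$ steps from a known position, the state of the walk is one integer, the number of right steps, and this integer is monotone in the leash length. We can therefore advance the walk by $s$ steps, just below the unknown optimal length, with a binary search on this integer. Each probe of the search asks for the shortest leash that yields at least $x$ right steps out of $s$. This is a smaller instance of the original problem, and we solve it recursively.

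\paragraph{Background.}
Without shortcuts, the continuous and discrete Fr\'echet distances can be computed in roughly quadratic time~\cite{AG,EM}; see~\cite{CHair} for recent logarithmic savings. Shortcuts were introduced, for continuous curves, by Driemel and Har-Peled~\cite{DH}.

The algorithm of~\cite{BFKKS} has two parts. The first uses hierarchical cuttings, a partial cover by bipartite cliques, and random sampling to find an interval that contains the optimum and few other distances. The second simulates the decision procedure, branches at every comparison that falls in this interval, and periodically prunes the resulting tree. This method, now called \emph{shrink-and-bifurcate}, has since been applied to other problems~\cite{KKSS,KSS}. For the one-sided DFDS, Wang and Zhao~\cite{WZ} replaced the factor $N^\eps$ by a polylogarithmic one, and Katz and Sharir~\cite{KS21} obtained $O(N^{(4d-2)/(3d-1)+\eps})$ expected time in $\mathbb{R}^d$.

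The simplest and fastest previous solution that we know of is due to Chan and Huang~\cite{CH}, and takes $N^{8/7}\log^{O(1)}N$ time with high probability. It shrinks the interval by running a distance selection algorithm, such as that of~\cite{KS97}, on random subsets of the points. Their sampling argument is short, but it uses both distance selection and the bifurcation procedure as black boxes. The proof below uses no outside result.

Several of its ideas do have earlier sources. The walk and Lemma~\ref{lem:decision} restate the decision procedure of~\cite{BFKKS}. Simulating a decision procedure at the unknown optimum is Megiddo's parametric search~\cite{Meg}. Locating the successive breakpoints of a greedy solution by binary searches, guided by the greedy procedure itself, appears in Nicol's algorithm for partitioning a chain~\cite{Nic}. Schieber~\cite{Sch} used a staged, recursive parametric search for $k$-link paths in Monge graphs, with a bound of the same form as ours. Our contribution is to observe that the one-sided DFDS reduces to smaller copies of itself when the walk is cut into pieces of equal length, so that a search of this kind applies.

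\section{Preliminaries}

We call a pair $(i,j)$ of nonnegative integers a \emph{position}, in \emph{row} $i$ and \emph{column} $j$. A \emph{$\delta$-traversal} is a sequence of positions from $(0,0)$ to $(m-1,n-1)$ in which every position $(i,j)$ satisfies $\|p_i-q_j\|\le\delta$, and every move has the form $(i,j)\to(i,j+1)$ or $(i,j)\to(i',j)$ with $i'>i$. The distance $\dfds$ is the least $\delta$ for which a $\delta$-traversal exists. It is at least
\[
\delta_0=\max\{\|p_0-q_0\|,\ \|p_{m-1}-q_{n-1}\|\},
\]
with equality if $n=1$. We assume from now on that $n\ge2$.

To avoid boundary cases, we set $p_i=p_{m-1}$ for $i\ge m$ and $q_j=q_{n-1}$ for $j\ge n$. The \emph{weight} of a position is the leash length needed for a right move from it:
\[
w(i,j)=\max\{\|p_i-q_j\|,\ \|p_i-q_{j+1}\|\}.
\]
There are only finitely many distinct weights. We evaluate a weight whenever it is needed, in constant time in the usual real RAM model. We make no general position assumption.

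\section{The decision procedure as a walk}
\label{sec:walk}

Let $\delta$ be a real number and $u$ a position. The \emph{$\delta$-walk from $u$} starts at $u$ and repeats the following step forever:
\begin{quote}
From $(i,j)$, go \emph{right} to $(i,j+1)$ if $w(i,j)\le\delta$, and otherwise go \emph{up} to $(i+1,j)$.
\end{quote}
Let $R_\delta(u,t)$ be the number of right steps among its first $t$ steps. If this number is $a$, then the walk is at $u+(t-a,a)$ after $t$ steps. By following the walk we can compute $R_\delta(u,t)$ in $O(t)$ time and constant space.

\begin{lemma}\label{lem:decision}
Let $t\ge N$. A $\delta$-traversal exists if and only if $\delta\ge\delta_0$ and $R_\delta((0,0),t)\ge n-1$.
\end{lemma}

\begin{proof}
Suppose that a $\delta$-traversal exists. Then $\delta\ge\delta_0$. For $0\le j\le n-2$, let $i_j$ be the row in which the traversal leaves column $j$. We have
\begin{equation}\label{eq:rows}
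0\le i_0\le\cdots\le i_{n-2}\le m-1
\qquad\text{and}\qquad w(i_j,j)\le\delta\ \text{ for all } j.
\end{equation}
The $\delta$-walk cannot go up from $(i_j,j)$. So if it is in column $j$ at a row at most $i_j$, it enters column $j+1$ at a row at most $i_j$. By induction, the walk from $(0,0)$ enters column $n-1$ at a row at most $m-1$, and hence within $m+n-2\le t$ steps.

Conversely, suppose that $\delta\ge\delta_0$ and that the walk reaches column $n-1$. Let $i_j$ be the minimum of $m-1$ and the row in which the walk leaves column $j$. Since the rows above row $m-1$ are copies of it, \eqref{eq:rows} holds. After deleting repeated positions, the sequence
\[
(0,0),\ (i_0,0),\ (i_0,1),\ (i_1,1),\ (i_1,2),\ \ldots,\ (i_{n-2},n-1),\ (m-1,n-1)
\]
is therefore a $\delta$-traversal.
\end{proof}

The next lemma says that two walks from the same position never cross.

\begin{lemma}\label{lem:monotone}
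If $\delta\le\delta'$, then $R_\delta(u,t)\le R_{\delta'}(u,t)$ for all $u$ and $t$.
\end{lemma}

\begin{proof}
The difference $R_{\delta'}(u,t)-R_\delta(u,t)$ is $0$ at $t=0$ and changes by at most $1$ in each step. Whenever it is $0$, the two walks are at the same position, and if the $\delta$-walk goes right from there, so does the $\delta'$-walk. Hence the difference never becomes negative.
\end{proof}

\section{One-sided DFDS optimization via recursive binary search}

The value $R_\delta(u,t)$ depends on $\delta$ only through the set of weights that are at most $\delta$. It is $0$ when this set is empty, and $t$ when the set contains all the weights. By Lemma~\ref{lem:monotone}, for each integer $1\le r\le t$ there is thus a weight $\theta(u,t,r)$, which we call a \emph{threshold}, such that for all real $\delta$,
\begin{equation}\label{eq:threshold}
R_\delta(u,t)\ge r\quad\Longleftrightarrow\quad\delta\ge\theta(u,t,r).
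\end{equation}
Lemma~\ref{lem:decision} now reads
\begin{equation}\label{eq:answer}
\dfds=\max\{\delta_0,\ \theta((0,0),t,n-1)\}\qquad\text{for every } t\ge N.
\end{equation}
So it suffices to compute thresholds. Section~\ref{sec:alg} gives the procedure, Section~\ref{sec:overall} sets its parameters, and Section~\ref{sec:analysis} contains the proofs.

\subsection{Computing a threshold}\label{sec:alg}

Fix an integer $k\ge2$. The procedure in Figure~\ref{fig:alg} computes $\theta^*=\theta(u,t,r)$ when $t$ is a power of $k$. It follows the walk from $u$ for a leash slightly shorter than $\theta^*$, in $k$ \emph{phases} of $s=t/k$ steps each. A phase starts at a known position $v$ and finds, by binary search, how many of the next $s$ steps go right. Each \emph{probe} of the search (lines 6--9) computes a threshold $\theta(v,s,x)$ recursively, and compares it with $\theta^*$ by running one walk from $u$. The variable $\beta$ holds the smallest threshold found so far that is at least $\theta^*$.

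\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{$\Thr(u,t,r)$ \qquad ($t$ is a power of $k$, and $1\le r\le t$)}\\[3pt]
1 & If $t=1$ then return $w(u)$\\
2 & $s\gets t/k$, \ $v\gets u$, \ $\beta\gets\infty$\\
3 & Repeat $k$ times\\
4 & \qquad $a\gets0$, \ $b\gets s+1$\\
5 & \qquad While $b-a>1$ do\\
6 & \qquad\qquad $x\gets\lfloor(a+b)/2\rfloor$\\
7 & \qquad\qquad $\delta\gets\Thr(v,s,x)$\\
8 & \qquad\qquad If $R_\delta(u,t)<r$ then $a\gets x$\\
9 & \qquad\qquad Else $b\gets x$ and $\beta\gets\min\{\beta,\delta\}$\\
10 & \qquad $v\gets v+(s-a,\,a)$\\
11 & Return $\beta$
\end{tabular}}
\caption{The recursive procedure for $\theta(u,t,r)$.}
\label{fig:alg}
\end{figure}

\subsection{The complete algorithm}\label{sec:overall}

Given an integer $h\ge1$, we put $k=\lceil N^{1/h}\rceil$, so that $k\ge2$ and $k^h\ge N$, and we output
\[
\max\{\delta_0,\ \Thr((0,0),k^h,n-1)\}.
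\]

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be sequences of $m$ and $n$ points in the plane. For every fixed integer $h\ge1$, the distance $\dfds$ can be computed deterministically in $O((m+n)^{1+1/h}\log^h(m+n))$ worst-case time, using $O(h)$ words of memory besides the input. In particular, it can be computed in $O((m+n)^{1+\eps})$ time and $O(m+n)$ total space, for any fixed $\eps>0$.
\end{theorem}

\paragraph{Remark.}
The algorithm only evaluates and compares distances, and the proof uses no property of them, not even the triangle inequality. The theorem therefore holds in any fixed dimension, and for any distance function that can be evaluated in constant time.

\subsection{Correctness and running time}\label{sec:analysis}

\begin{lemma}\label{lem:correct}
$\Thr(u,t,r)$ returns $\theta(u,t,r)$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=1$ then $r=1$, and the step from $u$ goes right exactly when $\delta\ge w(u)$, as required.

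Let $t>1$ and $\theta^*=\theta(u,t,r)$. For the analysis, fix a real number $\alpha<\theta^*$ such that no weight lies in the open interval $(\alpha,\theta^*)$. Every probe has $1\le x\le s$, so by induction line 7 yields the weight $\delta=\theta(v,s,x)$. By \eqref{eq:threshold}, the choice of $\alpha$, and \eqref{eq:threshold} again,
\[
R_\delta(u,t)<r
\quad\Longleftrightarrow\quad \delta<\theta^*
\quad\Longleftrightarrow\quad \delta\le\alpha
\quad\Longleftrightarrow\quad x\le R_\alpha(v,s).
\]
The first equivalence shows that $\beta\ge\theta^*$ at all times. The whole chain shows that each binary search maintains $a\le R_\alpha(v,s)<b$, and so ends with $a=R_\alpha(v,s)$ and $b=a+1$. Thus line 10 advances $v$ by $s$ steps of the $\alpha$-walk. After $g$ phases, $v$ is the position of the $\alpha$-walk from $u$ after $gs$ steps.

It remains to show that $\beta\le\theta^*$ at the end. By \eqref{eq:threshold} we have $R_\alpha(u,t)<r\le R_{\theta^*}(u,t)$, so the $\alpha$-walk and the $\theta^*$-walk from $u$ are at different positions after $t=ks$ steps. Let $g\ge1$ be the least integer such that they are at different positions after $gs$ steps. Both walks begin phase $g$ at $v$, and they make different numbers of right steps during it. By Lemma~\ref{lem:monotone}, the binary search of this phase ends with
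\[
b=R_\alpha(v,s)+1\le R_{\theta^*}(v,s)\le s.
\]
So $b$ no longer has its initial value $s+1$. Its final value was assigned in line 9, which also ensured that $\beta\le\theta(v,s,b)$. Since $R_{\theta^*}(v,s)\ge b$, \eqref{eq:threshold} gives $\theta(v,s,b)\le\theta^*$. As $\beta$ never increases, the procedure returns $\theta^*$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\lambda=\lceil\log_2 (k^h)\rceil$. A call to $\Thr$ with $t=k^h$ takes $O(h\,k^{h+1}\lambda^h)$ time and $O(h)$ words of working memory.
\end{lemma}

\begin{proof}
Let $T_\ell$ be the worst-case time of a call with $t=k^\ell$. For $1\le\ell\le h$, each of the $k$ phases makes at most $\lceil\log_2(s+1)\rceil\le\lambda$ probes, and a probe consists of one recursive call and one walk of $k^\ell$ steps. Hence, for an absolute constant $c$,
\[
T_0\le c,\qquad T_\ell\le k\lambda\,(T_{\ell-1}+c\,k^\ell).
\]
By induction, $T_\ell\le c\,(\ell+1)\,k^{\ell+1}\lambda^\ell$. At most $h+1$ calls are active at any time, and each stores a constant number of indices and weights.
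\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is $\dfds$ by \eqref{eq:answer} and Lemma~\ref{lem:correct}. Since $k\le2N^{1/h}$, we have
\begin{equation}\label{eq:params}
k^{h+1}\le2^{h+1}N^{1+1/h}\qquad\text{and}\qquad\lambda\le h+\lceil\log_2N\rceil.
\end{equation}
For fixed $h$, Lemma~\ref{lem:time} thus gives $O(N^{1+1/h}\log^hN)$ time and $O(h)$ working memory. For the last assertion, take $h>1/\eps$.
\end{proof}

\paragraph{Remark.}
The constants in Lemma~\ref{lem:time} are absolute, so $h$ may grow with $N$. For $h\le\log_2N$, \eqref{eq:params} bounds the time by $N^{1+1/h}\,2^{O(h\log\log N)}$. Choosing $h=\lceil\sqrt{\log N/\log\log N}\,\rceil$ gives $N\cdot2^{O(\sqrt{\log N\log\log N})}$ time.

\section{Discussion}

The proof uses two features of the decision procedure. Its state after a given number of steps is one integer that is monotone in $\delta$, and every portion of a run is again a run of the same kind. Shrink-and-bifurcate assumes neither, so our argument does not replace it in its other applications, such as reverse shortest paths in disk graphs~\cite{KKSS,CH}.

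We have not treated the two-sided and semicontinuous variants or approximate distance selection, which are the subjects of separate theorems in~\cite{BFKKS}. The semicontinuous variant has a similar greedy procedure and is a natural next candidate for this approach. We also leave open whether $\dfds$ can be computed in $N\log^{O(1)}N$ time.

\end{document}
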